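\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thma}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\SL}{SL}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title[Representation type of small quantum groups]{Representation type of small quantum groups via Weyl group symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of K\"ulshammer's theorem that, for a simple Lie algebra $\g\neq\mathfrak{sl}_2$, every block of the small quantum group $u_\zeta(\g)$ other than the Steinberg block is wild. A baby Verma module provides one arrow of non-zero degree in the quiver of the block, and the Weyl group turns it into at least three parallel arrows. The proof uses neither support varieties nor finite generation of cohomology. It needs fewer restrictions on the root of unity and on the characteristic, and it also applies to the higher Frobenius-Lusztig kernels.
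\end{abstract}

\maketitle

\section*{Introduction}

To a simple complex Lie algebra $\g$ and a primitive $\ell$-th root of unity $\zeta$ in a field $k$, Lusztig \cite{L90} attached a finite dimensional Hopf algebra, the small quantum group $u_\zeta(\g)$. In positive characteristic it is the first member of a chain of algebras $U_\zeta(G_r)$, $r\geq 0$, the Frobenius-Lusztig kernels of Drupieski \cite{Dru11b}.\\

A finite dimensional algebra is wild if a classification of its modules would contain a classification of pairs of matrices up to simultaneous conjugation. Feldvoss and Witherspoon \cite{FW10} proved that the principal block of $u_\zeta(\g)$ is wild for $\g\neq\mathfrak{sl}_2$, and K\"ulshammer \cite[Main Theorem, Theorem 5.2]{K13} extended this to all blocks but the Steinberg block, which is a simple algebra. His proof, the only one we know of, rests on three substantial results. The first is the finite generation of the cohomology of $u_\zeta(\g)$ (see \cite{GK93, BNPP14, Dru11b}). The second is the criterion of Farnsteiner \cite{Fa07}, in the form given in \cite{FW10}, that a block with a module of complexity at least three is wild; it relies on support varieties and on Crawley-Boevey's theorem on tame algebras \cite{CB88}. The third is a lower bound for the complexity of the induced modules $H^0(\lambda)$ \cite{BNPP14, Dru11a}.\\

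We use none of these. Starting from the triangular decomposition, one commutation formula in rank one and Lusztig's automorphisms, we show that the wildness can be read off from the quiver:

\begin{thma}
Let $\g$ be a simple complex Lie algebra of rank $n$. Let $\ell>1$ be odd, and prime to $3$ in type $\mathbb{G}_2$. Then every block of $u_\zeta(\g)$ other than the Steinberg block has simple modules $S$, $S'$ with $\dim\Ext^1(S,S')\geq n+1$. In particular, all these blocks are wild if $\g\neq\mathfrak{sl}_2$.
\end{thma}

The characteristic of $k$ is arbitrary. In \cite[Theorem 5.2]{K13} there are further assumptions, which are thus not needed: in characteristic zero, that $\ell$ is good and that $\ell>3$ in types $\mathbb{B}$ and $\mathbb{C}$; in characteristic $p$, that $p$ is good and that $\ell$ exceeds the Coxeter number. The same proof works for $U_\zeta(G_r)$. For $\g\neq\mathfrak{sl}_2$ this removes the finite generation hypothesis from \cite[Proposition 5.6]{K13}.\\

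The idea is the following. Each simple module has a grading by weights that is symmetric under the Weyl group $W$. Hence $W$ permutes the degrees occurring in $\Ext^1(S,S')$, and one non-zero degree forces $n+1$ of them. If all these degrees were zero throughout a block, then its baby Verma modules of restricted highest weight would be symmetric as well. A single root string shows that this fails outside the Steinberg block.\\

The tools are classical. Twisting graded modules by Lusztig's automorphisms is a technique of Andersen, Jantzen and Soergel \cite{AJS94}, see also \cite{Vay23}. The symmetry of $\Ext^1$ reflects the familiar action of an algebraic group on extensions over its Frobenius kernel \cite{And84, Jan03}; for $u_\zeta(\mathfrak{sl}_2)$ this action is computed in \cite[Lemma 5.4]{K13}. Quivers were used to prove wildness by Cibils \cite{Cib97} for the Borel part, and by K\"ulshammer \cite[Proposition 5.5]{K13} for $U_\zeta(\SL(2)_1)$. What appears to be new is the use of the asymmetry of baby Verma modules to obtain a non-trivial $W$-orbit of parallel arrows in every non-simple block.\\

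Section 1 contains two standard lemmas on finite dimensional algebras, and Section 2 lists what we need about $u_\zeta(\g)$. The main theorem is proved in Section 3 and carried over to the higher kernels in Section 4.\\

The field $k$ is algebraically closed, and modules are finite dimensional left modules. The natural numbers $\mathbb{N}$ include $0$.

\section{Extensions of simple modules}

In this section $A$ is a finite dimensional $k$-algebra. It is called wild if there is an $A$-$k\langle x,y\rangle$-bimodule, free of finite rank over $k\langle x,y\rangle$, whose tensor functor preserves indecomposability and sends non-isomorphic modules to non-isomorphic modules. Wildness is Morita invariant, and an algebra with a wild factor algebra is wild. Both lemmas below are well known; we add the short proofs.

\begin{lem}[cf. {\cite[I.10.8]{Er90}}]\label{threearrows}
If $\dim\Ext^1_A(S,S')\geq 3$ for two, possibly isomorphic, simple modules $S$ and $S'$, then $A/\rad^2A$ is wild, and hence so is $A$.
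\end{lem}

\begin{proof}
The basic algebra of $A/\rad^2A$ is the path algebra of the quiver of $A$ modulo all paths of length two, and this quiver has three parallel arrows (see \cite[III.1]{ARS95}). Factor out all other arrows and all vertices not incident with these three. The result is the path algebra of the $3$-Kronecker quiver or $k[a,b,c]/(a,b,c)^2$. For a $k\langle x,y\rangle$-module $V$ let the three arrows act on $\widetilde V=V\oplus V$ by sending $(v,v')$ to $(0,v)$, $(0,xv)$ and $(0,yv)$; in the Kronecker case the two summands sit at the two vertices. The homomorphisms $\widetilde V_1\to\widetilde V_2$ are the matrices $\left(\begin{smallmatrix}f&0\\ g&f\end{smallmatrix}\right)$ with $f$ a $k\langle x,y\rangle$-homomorphism and $g$ linear, where $g=0$ in the Kronecker case. So $\widetilde V_1\cong\widetilde V_2$ implies $V_1\cong V_2$, and $\End(\widetilde V)$ is local if $\End(V)$ is.
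\end{proof}

Now suppose that $A$ is graded by an abelian group $X$. For a graded module $M$ put $\supp M:=\{\mu\in X\mid M_\mu\neq 0\}$, and define the shift $M\langle\gamma\rangle$ by $M\langle\gamma\rangle_\mu:=M_{\mu-\gamma}$. Morphisms of graded modules have degree zero, and $\ext^1_A$ denotes extensions in the category of graded modules. Resolving $M$ by finitely generated graded free modules, and splitting homomorphisms into their homogeneous components, one gets
\begin{equation}\label{gradedext}
\Ext^1_A(M,N)\cong\bigoplus_{\gamma\in X}\ext^1_A(M,N\langle\gamma\rangle).
\end{equation}

\begin{lem}\label{link}
Let $\mathcal{S}$ be a set of isoclasses of simple graded modules, and let $M$ be a graded module. Suppose that $\mathcal{S}$ contains all simple graded quotients of $M$, but not all graded composition factors of $M$. Then $M$ has graded composition factors $S\in\mathcal{S}$ and $S'\notin\mathcal{S}$ with $\ext^1_A(S,S')\neq 0$.
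\end{lem}

\begin{proof}
Among the graded quotients of $M$ having a composition factor outside $\mathcal{S}$, let $N$ be one of minimal dimension. Let $S'$ be a simple graded submodule of $N$. By minimality all composition factors of $N/S'$ lie in $\mathcal{S}$, so $S'\notin\mathcal{S}$. Thus $S'$ is not a quotient of $M$, and $0\to S'\to N\to N/S'\to 0$ does not split. By the long exact sequence, $\ext^1_A(S,S')\neq 0$ for some composition factor $S$ of $N/S'$.
\end{proof}

\section{General facts on small quantum groups}

Let $\Phi$ be the root system of $\g$, with simple roots $\Pi$, weight lattice $X$ and Weyl group $W$. The $W$-invariant form is normalized by $(\alpha,\alpha)=2$ for short roots, and $s_\alpha$ is the reflection in $\alpha$. We write $\mu\leq\lambda$ if $\lambda-\mu\in\mathbb{N}\Pi$, and $\rho$ for the weight with $(\rho,\alpha^\vee)=1$ for all $\alpha\in\Pi$. Let $\ell>1$ be odd, and prime to $3$ in type $\mathbb{G}_2$, and let $\zeta\in k$ be a primitive $\ell$-th root of unity. Then each $\zeta_\alpha:=\zeta^{(\alpha,\alpha)/2}$ has order $\ell$. The set of restricted weights
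\[X_\ell:=\{\lambda\in X\mid 0\leq(\lambda,\alpha^\vee)<\ell\text{ for all }\alpha\in\Pi\}\]
is a system of representatives for $X/\ell X$.\\

Let $U_\zeta(\g)$ be obtained from Lusztig's $\mathbb{Z}[q,q^{-1}]$-form of the quantized enveloping algebra by specializing $q$ to $\zeta\in k$ and imposing $K_\alpha^\ell=1$. The small quantum group $u:=u_\zeta(\g)$ is its subalgebra generated by the $E_\alpha$, $F_\alpha$, $K_\alpha$ for $\alpha\in\Pi$. It is $X$-graded, these generators having degrees $\alpha$, $-\alpha$ and $0$. The three families generate subalgebras $u^+$, $u^-$ and $u^0$. We use the following three facts. They come from the integral form, and hence hold in every characteristic; see \cite[Sections 3, 6 and 8]{L90}.

\begin{enumerate}
\item[(Q1)] The algebra $u$ is finite dimensional, multiplication $u^-\otimes u^0\otimes u^+\to u$ is bijective, and $u^0u^+$ is a subalgebra. The degrees of $u^\pm$ lie in $\pm\mathbb{N}\Pi$, and $u^\pm_0=k$. The algebra $u^0$ is commutative. Its characters are the $\chi_\lambda$, $\lambda\in X$, where $\chi_\lambda(K_\alpha)=\zeta^{(\lambda,\alpha)}$, and $\chi_\lambda$ depends only on $\lambda$ modulo $\ell X$.
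\item[(Q2)] Let $\alpha\in\Pi$. The spaces $u^+_{j\alpha}$ and $u^-_{-j\alpha}$ vanish for $j\geq\ell$. For $0\leq j<\ell$ they are one-dimensional, spanned by the divided powers $E_\alpha^{(j)}$ and $F_\alpha^{(j)}$. If $u^0$ acts on a vector $v$ by $\chi_\lambda$ and $u^+_\gamma v=0$ for all $\gamma>0$, then
\[E_\alpha^{(j)}F_\alpha^{(j)}v=\begin{bmatrix}m\\ j\end{bmatrix}_{\zeta_\alpha}v,\qquad\text{where }m=(\lambda,\alpha^\vee).\]
This Gaussian binomial coefficient is $1$ for $j=m$ and $0$ for $j>m\geq 0$.
\item[(Q3)] For each $\alpha\in\Pi$ there is an algebra automorphism $T_\alpha$ of $u$ with $T_\alpha(u_\gamma)=u_{s_\alpha\gamma}$, $T_\alpha(u^0)=u^0$ and $\chi_{s_\alpha\lambda}\circ T_\alpha=\chi_\lambda$ on $u^0$, for all $\gamma,\lambda\in X$.
\end{enumerate}

The map in (Q3) is Lusztig's automorphism. In the conventions of \cite[8.14]{Jan96} it is given by $K_\beta\mapsto K_{s_\alpha\beta}$, $E_\alpha\mapsto -F_\alpha K_\alpha$, $F_\alpha\mapsto -K_\alpha^{-1}E_\alpha$ and
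\[E_\beta\mapsto\sum_{i=0}^{a}(-\zeta_\alpha)^{-i}E_\alpha^{(a-i)}E_\beta E_\alpha^{(i)},\qquad
F_\beta\mapsto\sum_{i=0}^{a}(-\zeta_\alpha)^{i}F_\alpha^{(i)}F_\beta F_\alpha^{(a-i)}\]
for $\beta\neq\alpha$ and $a=-(\beta,\alpha^\vee)$. It is an automorphism of the integral form, so it induces one of $U_\zeta(\g)$, and it preserves $u$ because $a<\ell$.\\

A weight module is a graded $u$-module $M$ such that $u^0$ acts on each $M_\mu$ by $\chi_\mu$. The elements of $\supp M$ are its weights. The elements of positive degree span a nilpotent ideal of $u^0u^+$ with factor algebra $u^0$. So the simple $u^0u^+$-modules are the one-dimensional modules $k_\lambda$ given by the $\chi_\lambda$. We place $k_\lambda$ in degree $\lambda$ and form the baby Verma module
\[Z(\lambda):=u\otimes_{u^0u^+}k_\lambda.\]
It is a weight module, and by (Q1) it is free over $u^-$ on the vector $1\otimes 1$. Its weights are therefore $\leq\lambda$. The usual highest weight argument gives:

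\begin{lem}\label{simples}
\begin{enumerate}[(i)]
\item $Z(\lambda)$ has a unique maximal submodule, and this submodule is graded. Denote the quotient by $L(\lambda)$.
\item Every simple $u$-module is isomorphic to some $L(\lambda)$ with $\lambda\in X_\ell$.
\item Let $S$ be a weight module that is simple as a graded module, and let $\lambda$ be a maximal weight of $S$. Then $S\cong L(\lambda)$ as graded modules.
\item $L(\lambda+\gamma)\cong L(\lambda)\langle\gamma\rangle$ for $\gamma\in\ell X$.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $u^-$ is local, so every vector with a non-zero component of degree $\lambda$ generates $Z(\lambda)$. Hence the largest submodule contained in $\bigoplus_{\mu<\lambda}Z(\lambda)_\mu$ is the unique maximal submodule. It is graded, as the homogeneous components of its elements span a submodule of the same subspace. This is (i). A simple $u$-module contains a simple $u^0u^+$-module $k_\lambda$, and by (Q1) we may take $\lambda\in X_\ell$. In (iii), a non-zero vector of $S_\lambda$ spans a copy of $k_\lambda$. In both cases we get a surjection from $Z(\lambda)$, and (i) applies. Finally, (iv) holds since $\chi_{\lambda+\gamma}=\chi_\lambda$.
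\end{proof}

The Steinberg block is the block of $L((\ell-1)\rho)$. This module is known to be projective (see \cite[Section 2]{AW92}), so that its block is a simple algebra. We will not use this fact.

\section{Representation type of blocks of small quantum groups}

For a graded $u$-module $M$ and $\alpha\in\Pi$, let $M^\alpha$ be the space $M$ with the action and grading
\[a\cdot v:=T_\alpha(a)v,\qquad (M^\alpha)_\mu:=M_{s_\alpha\mu}.\]
By (Q3), $M\mapsto M^\alpha$ is an autoequivalence of the category of graded modules, and it preserves weight modules. Moreover $(M\langle\gamma\rangle)^\alpha=M^\alpha\langle s_\alpha\gamma\rangle$.\\

The next lemma can also be deduced from the fact that the simple $u$-modules lift to $U_\zeta(\g)$ (\cite[Proposition 7.1]{L89}, \cite[Theorem 1.9]{AW92}). We prove it directly.

\begin{lem}\label{symmetry}
Let $\lambda\in X_\ell$. Then $L(\lambda)^\alpha\cong L(\lambda)$ as graded modules for all $\alpha\in\Pi$. In particular, $\supp L(\lambda)$ is $W$-stable.
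\end{lem}

\begin{proof}
Put $L:=L(\lambda)$ and $m:=(\lambda,\alpha^\vee)$, so $0\leq m<\ell$. Let $v$ span $L_\lambda$. By Lemma \ref{simples}(iii) it suffices to show that $\lambda$ is a maximal weight of $L^\alpha$.

By (Q2) we have $E_\alpha^{(m)}F_\alpha^{(m)}v=v$. So $\lambda-m\alpha=s_\alpha\lambda$ is a weight of $L$, that is, $\lambda$ is a weight of $L^\alpha$.

On the other hand, $L_{\lambda-j\alpha}=u^-_{-j\alpha}v$ is zero for $j>m$. For $j\geq\ell$ this is part of (Q2). For $m<j<\ell$ the space is spanned by $v':=F_\alpha^{(j)}v$, and the degree $\lambda$ component of $uv'=u^-u^+v'$ is $kE_\alpha^{(j)}v'=0$. As $L$ is simple, $v'=0$.

Now let $\gamma\in\mathbb{N}\Pi$ be such that $\lambda+\gamma$ is a weight of $L^\alpha$. Then $s_\alpha(\lambda+\gamma)$ is a weight of $L$, hence $\leq\lambda$. Since it lies in $\lambda+\gamma+\mathbb{Z}\alpha$, we get $\gamma=i\alpha$ for some $i\geq 0$. Thus $s_\alpha(\lambda+\gamma)=\lambda-(m+i)\alpha$, and the previous paragraph gives $i=0$.
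\end{proof}

\begin{thm}\label{main}
Let $\g$ be simple of rank $n$, let $\ell>1$ be odd, and prime to $3$ in type $\mathbb{G}_2$. Let $B$ be a block of $u_\zeta(\g)$ other than the Steinberg block. Then there are simple $B$-modules $S$, $S'$ with $\dim\Ext^1_B(S,S')\geq n+1$. If $\g\neq\mathfrak{sl}_2$, then $B/\rad^2B$ and $B$ are wild.
\end{thm}

\begin{proof}
By Lemma \ref{simples}(ii), $B$ has a simple module $L(\lambda)$ with $\lambda\in X_\ell$ and $\lambda\neq(\ell-1)\rho$. The module $Z(\lambda)$ has simple top $L(\lambda)$, so it belongs to $B$. Choose $\alpha\in\Pi$ with $m:=(\lambda,\alpha^\vee)<\ell-1$. As $Z(\lambda)$ is free over $u^-$, (Q2) shows that
\[\lambda-(m+1)\alpha=s_\alpha(\lambda+\alpha)\]
is a weight of $Z(\lambda)$, whereas $\lambda+\alpha$ is not. So $\supp Z(\lambda)$ is not $W$-stable. By Lemma \ref{symmetry}, some graded composition factor of $Z(\lambda)$ lies outside $\mathcal{S}:=\{L(\mu)\mid\mu\in X_\ell\}$, while the only simple graded quotient $L(\lambda)$ lies in $\mathcal{S}$. Lemma \ref{link} and Lemma \ref{simples}(iii),(iv) now provide simple $B$-modules $L(\mu)$, $L(\nu)$ with $\mu,\nu\in X_\ell$ and a weight $\gamma\neq 0$ such that
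\[\ext^1_u(L(\mu),L(\nu)\langle\gamma\rangle)\neq 0.\]
By Lemma \ref{symmetry}, the equivalence $M\mapsto M^\beta$ for $\beta\in\Pi$ turns this into the same statement with $s_\beta\gamma$ in place of $\gamma$. Hence the statement holds for every element of the orbit $W\gamma$, and \eqref{gradedext} yields
\[\dim\Ext^1_B(L(\mu),L(\nu))=\dim\Ext^1_u(L(\mu),L(\nu))\geq|W\gamma|.\]
Since $\g$ is simple, $\mathbb{R}\Phi$ is a non-trivial irreducible representation of $W$ of dimension $n$. So the elements of $W\gamma$ span $\mathbb{R}\Phi$, and their sum, being $W$-invariant, is zero. Therefore $|W\gamma|\geq n+1$. If $\g\neq\mathfrak{sl}_2$, then $n+1\geq 3$, and Lemma \ref{threearrows} applies.
\end{proof}

The proof also explains the exception. For $\g=\mathfrak{sl}_2$ identify $X$ with $\mathbb{Z}$. If $0\leq m<\ell-1$, then $Z(m)$ has the composition factors $L(m)$ and $L(\ell-2-m)\langle-\ell\rangle$. The orbit $\{\ell,-\ell\}$ accounts for the double arrows in the quivers of the tame blocks of $u_\zeta(\mathfrak{sl}_2)$ described in \cite{S94, Xia97}.

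\section{Representation type of blocks of higher Frobenius-Lusztig kernels}

This section is not needed for the main theorem. We keep the assumptions on $\ell$ and adopt those under which the higher kernels are defined in \cite[2.2]{Dru11b}: $\charac k=p>2$, and $p\neq 3$ in type $\mathbb{G}_2$. The algebra $U_\zeta(G_r)$ is the subalgebra of $U_\zeta(\g)$ generated by the $K_\alpha$ and the $E_\alpha^{(j)}$, $F_\alpha^{(j)}$ with $\alpha\in\Pi$ and $j<p^r\ell$. Its Steinberg block is the block of the simple module of highest weight $(p^r\ell-1)\rho$.

\begin{thm}
Let $r\geq 0$. The conclusions of Theorem \ref{main} hold for every block $B$ of $U_\zeta(G_r)$ other than the Steinberg block.
\end{thm}

\begin{proof}
Put $u:=U_\zeta(G_r)$, and let $u^\pm$, $u^0$ be its intersections with the three factors $U_\zeta^\pm$, $U_\zeta^0$ of the triangular decomposition of $U_\zeta(\g)$. Let $\chi_\lambda$ be the character of $u^0$ obtained by specializing $K_\alpha\mapsto q^{(\lambda,\alpha)}$. The modules $Z(\lambda)$ are again weight modules \cite[3.3]{Dru11b}. Apart from this, Sections 2 and 3 used only (Q1)--(Q3). So it suffices to have these three facts with $p^r\ell$ in place of $\ell$.

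For (Q1) and the first part of (Q2) see \cite[2.2--2.4, 3.4]{Dru11b} and \cite[1.2, 2.1]{Dru11a}. In particular, for any reduced expression of the longest element $w_0\in W$, the divided power PBW monomials with all exponents less than $p^r\ell$ form bases of $u^+$ and $u^-$. The formula in (Q2) follows from the commutation rule for $E_\alpha^{(j)}$ and $F_\alpha^{(j)}$ in the integral form \cite[6.5]{L90}, which involves only divided powers of order at most $j$.

For (Q3) we check that the automorphism $T_\alpha$ of $U_\zeta(\g)$ maps the generators of $u$ into $u$. This is clear for the $K_\beta$. Let $j<p^r\ell$. The images of $E_\alpha^{(j)}$ and $F_\alpha^{(j)}$ are scalar multiples of $F_\alpha^{(j)}K_\alpha^j$ and $K_\alpha^{-j}E_\alpha^{(j)}$. For $\beta\neq\alpha$ choose a reduced expression of $w_0$ starting with $s_\alpha s_\beta$. Then $T_\alpha(E_\beta^{(j)})$ and $T_\alpha(F_\beta^{(j)})$ are members of the above bases. Hence $T_\alpha(u)\subseteq u$, with equality by dimension. As $T_\alpha$ preserves $U_\zeta^0$, it preserves $u^0$. The identity $\chi_{s_\alpha\lambda}\circ T_\alpha=\chi_\lambda$ holds over $\mathbb{Q}(q)$ because $T_\alpha(K_\beta)=K_{s_\alpha\beta}$, and so it holds after specialization.
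\end{proof}

\end{document}
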